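\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\widetilde{\operatorname{SL}}_2}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Abs}[1]{\lVert #1\rVert}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\labelenumi}{(\alph{enumi})}

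\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Forms of half-integral weight in quasi-linear time]
{Construction of forms of half-integral weight over number fields in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a cuspidal automorphic representation of $\PGL_2$ over a number field we attach finitely many forms of half-integral weight, whose Fourier coefficients give the central values of all its quadratic twists. They are generalized theta series of explicit level. There is no restriction on the field, the level, the archimedean type or the discriminant.

For a fixed field and archimedean type, and a level of norm $N$, the coefficients up to $X$ of each form are computed to $B$ bits in $O\bigl((X+N^C)(B+\log X)^C\bigr)$ bit operations. The dependence on $X$ is optimal up to logarithms.
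\end{abstract}

\maketitle

\section{Introduction}

Waldspurger \cite{W2} proved that the central values of the quadratic twists of a newform are, up to elementary factors, the squares of Fourier coefficients of modular forms of half-integral weight. Explicit versions are due to Kohnen and Zagier \cite{KZ,Ko}, and Baruch and Mao \cite{BM} gave formulas that account for all the twists. The underlying identity between periods is now known over every number field \cite{Qiu,CQ}. It does not tell how to write the forms down, or how much their coefficients cost.

\medskip

For a Hilbert newform, Sirolli and Tornar\'ia \cite[Thm.~A]{ST} construct such forms from theta series of definite ternary lattices. Their theorem leaves out square levels in odd degree, and trivial level in weight other than $\mathbf 2$. It also leaves out the twists ramified at an even prime of the level, or at a prime whose square divides the level. Listing the lattice points that contribute to the discriminants of norm up to $X$ takes about $X^{3/2}$ steps, and the construction starts from a nonvanishing twist whose size is not bounded.

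\bigskip

We give a construction without these exceptions, valid over all number fields, whose running time is quasi-linear in $X$ after a precomputation polynomial in the level.

Let $F$ be a number field and let $\pi$ be a cuspidal automorphic representation of $\PGL_2$ over $F$, of conductor $\id N$. Put $N=2\Nm(\id N)$ and let $\Sigma$ be the set of places dividing $2\id N\infty$. A \emph{type} is an element
\[
 \gamma=(\gamma_v)\in\prod_{v\in\Sigma}F_v^\times/(F_v^\times)^2 ,
\]
and $D\in F^\times$ is \emph{of type $\gamma$} if it maps to $\gamma$. Every $D$ has a type. For $v\in\Sigma$ let $\sigma_v=\pi_v\otimes\chi^{\gamma_v}$, where $\chi^\xi$ is the quadratic character attached to $\xi$. For $D$ of type $\gamma$ the root number of $\pi\otimes\chi^D$ is
\[
 \varepsilon_{\pi,\gamma}=\prod_{v\in\Sigma}\varepsilon(1/2,\sigma_v)\,\chi^{\gamma_v}(-1),
\]
so the central values vanish unless $\varepsilon_{\pi,\gamma}=1$.

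Let $\id f_\gamma$ and $\id N_\gamma$ be the products, over the finite $v\in\Sigma$, of the conductors of $\chi^{\gamma_v}$ and of $\sigma_v$ respectively. Let $\id e_\gamma$ be the product of $\id p_v^{1+\val_v(2)}$ over those with $\varepsilon(1/2,\sigma_v)=-1$, and put
\[
 \id c_\gamma=4\,\id f_\gamma\operatorname{lcm}(\id N_\gamma,\id e_\gamma^2).
\]
We write $\id f_D$ for the conductor of $\chi^D$, and $\lambda(D;f)$ for the normalized Fourier coefficient \eqref{eqn:lambda} of $f$ at the fundamental discriminant attached to $D$.

\begin{mainthm}\label{thm:A}
Assume $\varepsilon_{\pi,\gamma}=1$.
\begin{enumerate}
\item There is a nonzero cusp form $f_\gamma$ of half-integral weight and level $\id c_\gamma$, a multiple of the generalized theta series \eqref{eqn:theta}, such that
\[
 L(1/2,\pi\otimes\chi^D)=\abs{\lambda(D;f_\gamma)}^2
\]
for every $D\in F^\times$ of type $\gamma$. If $\pi$ comes from a Hilbert newform of weight $\mathbf{2+2k}$, then $f_\gamma$ is skew-holomorphic of weight $\mathbf{3/2+k}$.
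\item There is a deterministic algorithm which, given $\pi$, $\gamma$, $X\geq3$ and $B\geq1$, computes $\lambda(D;f_\gamma)$ to within $2^{-B}$ for all square classes $D$ of type $\gamma$ with $\Nm(\id f_D)\leq X$, in
\[
 O\bigl((X+N^C)(B+\log X)^C\bigr)
\]
bit operations. The algorithm, the exponent $C$ and the implied constant depend only on $F$ and $\pi_\infty$.
\end{enumerate}
\end{mainthm}

Here $\pi$ is given by its local data. These are the conductor, root number and Euler factor of $\sigma_v$ for finite $v\in\Sigma$, the archimedean parameters, and the Hecke eigenvalues outside $\Sigma$. Only the primes of norm at most $(NB\log X)^{O(1)}$ are used, and each datum is read to at most that many bits. Operations are counted on a random access machine with logarithmic cost.

For fixed $\pi$ and $\gamma$ there are $\gg X$ coefficients to be written, so the exponent of $X$ cannot be lowered. For example, let $E$ be an elliptic curve over any number field whose $L$-function is that of a cuspidal $\pi$. Summing over the types, the central values of its quadratic twists with $\Nm(\id f_D)\le X$ are obtained to within any fixed negative power of $X$ in time $X(\log X)^{O(1)}$. Evaluating each of them by the approximate functional equation takes about $X^2$ steps in all.

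\begin{rmk}
If $F$ is totally real and $\gamma$ is unramified at the finite places, then $\id c_\gamma$ is the level $4\id N\id N'\id N''$ of \cite{ST}. Our types are finer than those of \cite{ST}, where one form serves several of them, and for ramified types we do not claim that $\id c_\gamma$ is minimal. The algorithm returns approximations of prescribed accuracy; for exact values see Remark~\ref{rmk:exact}. We have not tried to make $C$ small, and we do not track the dependence on $F$ and $\pi_\infty$.
\end{rmk}

\bigskip

The definite construction goes back to Gross \cite{Gr}, and was extended by means of weight functions in \cite{MRVT,ST}. It needs a totally definite quaternion algebra to which $\pi$ transfers. There is none if $F$ has a complex place, if some archimedean $\pi_v$ is a principal series, or if $[F:\Q]$ is odd and all the finite $\pi_v$ are principal series. We use instead the split algebra, that is, the lift of Shintani \cite{Sh} twisted by a genus character as in \cite{Ko}. Our finite weight functions are adapted from those of \cite{MRVT,ST}. Over $\Q$, Shintani lifts covering further classes of discriminants have been studied recently by Chambers \cite{Ch}.

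The question of how fast a range of twisted central values can be computed is discussed by Rodriguez Villegas \cite{RV}. Over $\Q$, fast multiplication of power series was used by Hart, Tornar\'ia and Watkins \cite{HTW} for the congruent number curve, and by Inam and Wiese \cite{IW} in level $4$. The device of \cite{HTW} extends to a fixed combination of definite theta series, with a cost per coefficient that grows with the level. Hiary \cite{Hi} has an amortized algorithm for quadratic Dirichlet $L$-functions. We use two other known ideas. From Hejhal \cite{He} we take the sampling of a form on a low horocycle by pulling points back to a fundamental domain. The use of precomputed local expansions on that domain is in the spirit of Vishe \cite{Vi}.

\bigskip

Here is an outline of the proof. For each $l$ of type $\gamma$ we define a theta lift $f_l$ of a vector in $\pi\otimes\chi^l$. In contrast with \cite{ST}, the parameter $l$ has the same type as the discriminants $D$. Then $F(\sqrt{lD})$ splits at every place of $\Sigma$, and one simple weight function works at each bad prime, whatever the ramification.

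\begin{mainthm}\label{thm:B}
There is a constant $C_\gamma>0$, given in \eqref{eqn:Cgamma}, such that
\[
 \abs{\lambda(D;f_l)}^2=C_\gamma^2\,L(1/2,\pi\otimes\chi^l)\,L(1/2,\pi\otimes\chi^D)
\]
for all $l,D\in F^\times$ of type $\gamma$.
\end{mainthm}

To make use of this we need a small $l$ whose central value is not too small.

\begin{mainthm}\label{thm:C}
Assume $\varepsilon_{\pi,\gamma}=1$. There is $l$ of type $\gamma$ with
\[
 \Nm(\id f_l)\leq N^{C},\qquad L(1/2,\pi\otimes\chi^l)\geq N^{-C},
\]
where $C$ depends only on $F$ and $\pi_\infty$.
\end{mainthm}

This is a quantitative form of \cite[Thm.~4]{W3}. For bounds on the first nonvanishing twist over $\Q$, with explicit exponents, see \cite{HK}. With this $l$, the theta series can be evaluated in polynomial time, and we tabulate it on a truncated fundamental domain. From then on a value anywhere costs a reduction step, a Jacobi symbol and a table lookup. The fast Fourier transform turns about $X$ such values into about $X$ coefficients.

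\bigskip

Sect.~\ref{sect:half} collects the results that we quote. The weight functions are defined in Sect.~\ref{sect:weights}, and Theorem~\ref{thm:B} is proved in Sect.~\ref{sect:formula}. Sect.~\ref{sect:estimates} contains estimates uniform in the level, from which Theorem~\ref{thm:C} is deduced in Sect.~\ref{sect:aux}. The algorithm occupies Sects.~\ref{sect:eval} and~\ref{sect:coeffs}. Sect.~\ref{sect:real} translates the result to Hilbert modular forms.

\subsection{Notation}

Let $n=[F:\Q]$. We write $\OO$, $\id d$ and $\A$ for the integers, the different and the adeles of $F$, and $\Nm$ for the absolute norm. The subscripts $\infty$ and $\mathbf f$ denote infinite and finite parts. For finite $v$ we let $\id p_v$ be the maximal ideal, $q_v$ its norm and $\delta_v$ a generator of $\id d\OO_v$. The standard character $\psi$ of $\A/F$ is $e^{2\pi i\operatorname{tr}x}$ on $F_\infty$, and has conductor $\id d^{-1}$. Global $L$-functions have no archimedean factors. We fix a finite set $\TT\ni1$ of finite ideles representing the narrow class group.

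Let $G=\PGL_2$, with diagonal torus $T$ and standard maximal compact subgroups $K_v$. We put
\[
 \sn(x)=\smat{1&x\\0&1},\quad \sn^-(x)=\smat{1&0\\x&1},\quad
 \sm(t)=\smat{t&0\\0&t^{-1}},\quad \sa(s)=\smat{s&0\\0&1}.
\]
The quotients $F\backslash\A$, $[G]=G(F)\backslash G(\A)$ and $[\SL_2]$ carry probability measures. Let $H=\SL_2(F_\infty)$. On vectors and matrices over $F_\infty$, $\Abs{\cdot}$ is the Euclidean norm.

\emph{Implied constants, and the positive constants $c$ and $C$, depend only on $F$ and $\pi_\infty$.} Note that $\Nm(\id c_\gamma)\le N^{O(1)}$.

\section{Automorphic forms of half-integral weight}\label{sect:half}

We realize $\Mp(F_v)$ as $\SL_2(F_v)\times\{\pm1\}$ with Kubota's cocycle and write $g$ for $(g,1)$. Then $\sn$ and $\sn^-$ are homomorphisms, and $\SL_2(F)$ is a subgroup of the adelic double cover $\Mp(\A)$. Let $\widetilde H$ be the inverse image of $H$. A \emph{cusp form of half-integral weight} is a genuine cusp form $f$ on $\SL_2(F)\backslash\Mp(\A)$. It has \emph{level} $\id c$ if, for every finite $v$, it is fixed by $\sn(\id d^{-1}\OO_v)$ and $\sn^-(\id{cd}\OO_v)$ and is an eigenvector of $\sm(\OO_v^\times)$.

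For $\xi\in F$ let
\[
 W_\xi(f;g)=\int_{F\backslash\A}f(\sn(x)g)\,\psi(-\xi x)\,dx .
\]
Given $D\in F^\times$, choose an idele $t$ such that $Dt^2$ is $\pm1$ at the real places, is $1$ at the complex places, and generates $\id f_D$ at the finite places. Then $\abs t=\Nm(\id f_D)^{-1/2}$, and we put
\begin{equation}\label{eqn:lambda}
 \lambda(D;f)=\abs t^{-1}\,W_D(f;\sm(t)).
\end{equation}
If $f$ has a level and lies in an irreducible representation, then changing $t$, or changing $D$ by a square, multiplies this by a root of unity. Our algorithm returns with each coefficient the pair $(D,t)$ to which it refers.

Let $M$ be a positive integer divisible by $8$, and let $K(M)\subseteq\SL_2(\widehat\OO)$ and $\Gamma(M)\subseteq\SL_2(\OO)$ be the principal congruence subgroups. By \cite{Ku} the cover splits over $K(M)$. The splitting attaches to $\smat{a&b\\c&d}$ the Hilbert symbol $(c,d)_v$ at the places where $0<\abs c_v<1$, and $1$ elsewhere. A form fixed by $\sn(M\widehat\OO)$ and $\sn^-(M\widehat\OO)$ is fixed by $K(M^2)$, since these two subgroups of $K(M)$ generate a group containing $K(M^2)$.

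If $f$ is genuine and fixed by $K(M)$, Hilbert reciprocity gives
\begin{equation}\label{eqn:kubota}
 f(\beta_\infty g)=\Bigl(\frac cd\Bigr)\prod_{v\mid\infty}(c,d)_v\cdot f(g),
 \qquad \beta=\smat{a&b\\c&d}\in\Gamma(M),\quad g\in\widetilde H .
\end{equation}
Here $(\frac cd)$ is the Jacobi symbol of $F$, and the multiplier is $1$ if $c=0$.

\subsection{The theta correspondence}

Let $V$ be the space of binary quadratic forms $y=[a,b,c]$, where $y(u)=au_1^2+bu_1u_2+cu_2^2$. It carries the quadratic form $\Delta(y)=b^2-4ac$, with bilinear form $\langle y,y'\rangle=2bb'-4ac'-4a'c$. The right action $(y\cdot h)(u)=y(hu)/\det h$ identifies $G$ with $\operatorname{SO}(V)$. The form $y_0=[0,1,0]$ has stabilizer $T$, and $y_0\cdot\sn(x)=[0,1,x]$.

Let $\omega_l$ be the Weil representation, local or global, attached to $\psi$ and $\Delta/l$. It commutes with $G$, and
\begin{equation}\label{eqn:weil}
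 \omega_l(\sn(x))\phi(y)=\psi(x\Delta(y)/l)\,\phi(y),\qquad
 \omega_l(\sm(t))\phi(y)=\zeta_l(t)\abs t^{3/2}\phi(ty),
\end{equation}
where $\zeta_l(t)$ is a root of unity given by Weil indices. The Weyl element acts by a multiple of the Fourier transform for $\psi(\langle y,y'\rangle/l)$. For $l\in F^\times$ let $\Theta_l$ be the theta lift of $\pi\otimes\chi^l$ by $\omega_l$, and let $\theta_{l,v}$ be the local lifts.

\begin{thm}[Waldspurger \cite{W1,W3}]\label{thm:W}
\leavevmode
\begin{enumerate}
\item If $\Theta_l\ne0$, it is an irreducible cuspidal representation, orthogonal to the unary theta series and isomorphic to $\otimes_v\theta_{l,v}$. Such representations occur with multiplicity one.
\item If $v$ is finite and $\pi_v$ is a principal series, then $\theta_{l,v}$ is a principal series independent of $l$. If $v$ is real and $\pi_v$ is the discrete series of weight $2+2k$, then $\theta_{l,v}$ is the discrete series of extreme weight $\operatorname{sgn}(l_v)(k+3/2)$.
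\item If $\varepsilon_{\pi,\gamma}=1$, then $L(1/2,\pi\otimes\chi^l)\neq0$ for some $l$ of type $\gamma$.
\end{enumerate}
\end{thm}

By Howe duality \cite{Ho,GT}, the $G(F_v)$-invariant and $\Mp(F_v)$-equivariant map $\omega_l\otimes(\pi_v\otimes\chi^l)\to\theta_{l,v}$ is unique up to a scalar. We also use that $L(1/2,\pi\otimes\chi^D)\geq0$ for all $D$ \cite{Guo}. The next result is needed only for Theorem~\ref{thm:C}.

\begin{thm}[Qiu \cite{Qiu}]\label{thm:Qiu}
Let $u=\otimes u_v$ be a nonzero vector in one of the $\Theta_l$. The Fourier transform of $x\mapsto\langle\sn(x)u_v,u_v\rangle/\langle u_v,u_v\rangle$ is represented on $F_v^\times$ by a smooth function $\mu_v$. If $\xi\in F^\times$ and $W_\xi(u;1)\neq0$, then
\[
 \frac{\abs{W_\xi(u;1)}^2}{\Abs u_2^2}
 =\frac{\zeta_F^S(2)\,L^S(1/2,\pi\otimes\chi^\xi)}{2\,L^S(1,\pi,\Ad)}\prod_{v\in S}\mu_v(\xi)
\]
for every finite set $S\supseteq\Sigma$ outside which $\xi$ and $\delta_v$ are units and $u_v$ is spherical.
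\end{thm}

In this statement the measures on $F_v$ are self-dual.

\section{Weight functions and theta lifts}\label{sect:weights}

We fix a type $\gamma$. We represent $\gamma_v$ by $\pm1$ if $v$ is real, by $1$ if $v$ is complex, and by a generator of the discriminant of $F_v(\sqrt{\gamma_v})/F_v$ if $v$ is finite. For each $l$ of type $\gamma$ we choose an idele $t_l$ such that $l^*=lt_l^2$ satisfies
\[
 l^*_v=\gamma_v\quad(v\in\Sigma),\qquad \val_v(l_v^*)\in\{0,1\}\quad(v\notin\Sigma).
\]
This idele is admissible in \eqref{eqn:lambda}.

For finite $v\in\Sigma$ let $\id p_v^{r_v}$ be the conductor of $\sigma_v$, and let $W_v^\sigma$ be the Whittaker function of its newvector, with $W_v^\sigma(\sa(\delta_v^{-1}))=1$. For infinite $v$ let $W_v^\sigma$ be the standard Whittaker function of a highest weight vector in the minimal $K_v$-type of $\sigma_v$. Let $\varphi\in\pi$ be the cusp form with Whittaker function $W=\prod W_v$, where $W_v=W_v^\sigma\cdot(\chi^{\gamma_v}\circ\det)$ for $v\in\Sigma$, and $W_v$ is spherical with $W_v(\sa(\delta_v^{-1}))=1$ otherwise. It does not depend on $l$.

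Given $l$, put $W^\sigma_v=W_v\cdot(\chi_v^l\circ\det)$ for $v\notin\Sigma$ as well, and let
\[
 Z_v(h)=\int_{F_v^\times}W_v^\sigma(\sa(s)h)\,d^\times s ,
\]
divided by $L(1/2,\pi_v\otimes\chi^l_v)$ when $v$ is finite. The integral converges absolutely, because $\pi_v$ is unitary and generic. For a Schwartz--Bruhat function $w_v$ on $V(F_v)$ we consider the integral over $T(F_v)\backslash G(F_v)$
\begin{equation}\label{eqn:Iv}
 I_v=\int_{K_v}\int_{F_v}w_v\bigl(l_v^*\,y_0\cdot\sn(x)k\bigr)\,Z_v(\sn(x)k)\,dx\,dk .
\end{equation}
Here $K_v$, $\OO_v$ and $\OO_v^\times$ have volume $1$. We now choose functions $w_v$, regarded as vectors of $\omega_{l_v^*}$, with $I_v\ne0$. For $v\in\Sigma$ they will not depend on $l$.

\subsection{Places outside $\Sigma$}

If $l_v^*$ is a unit, $w_v$ is the characteristic function of $V(\OO_v)$. Otherwise $w_v$ is supported on the primitive $y\in V(\OO_v)$ with $\Delta(y)\in\id p_v$, and there $w_v(y)=\chi_v^l(e)$ for any unit $e$ represented by $y$ over $\OO_v$. This is well defined, because modulo $\id p_v$ such a form is a constant times a square. In both cases
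\begin{equation}\label{eqn:equiv}
 w_v(y\cdot k)=\chi_v^l(\det k)\,w_v(y)\qquad(k\in K_v).
\end{equation}

\begin{prop}\label{prop:good}
Let $v\notin\Sigma$. Then $w_v$ is fixed by $\sn(\id d^{-1}\OO_v)$ and $\sn^-(\id d\OO_v)$, it is an eigenvector of $\sm(\OO_v^\times)$, and $\abs{I_v}=\abs{l_v^*}_v^{-1/2}$. If $l_v^*$ is a unit then $I_v=1$.
\end{prop}

\begin{proof}
The claims on $\sn$ and $\sm$ follow from \eqref{eqn:weil}. For $\sn^-$ it suffices to show that $w_v$ is an eigenvector of $\smat{0&1/\delta_v\\-\delta_v&0}$. This element acts by a multiple of the Fourier transform for $\psi(\langle y,y'\rangle/\delta_vl_v^*)$. If $l_v^*$ is a unit, $V(\OO_v)$ is self-dual and we are done.

Otherwise the transform preserves the space of functions on $V(\OO_v/\id p_v)$ satisfying \eqref{eqn:equiv}. This space is a line. Indeed, the determinant is surjective on the stabilizer of zero and on that of any nondegenerate form, and the remaining forms make up one orbit.

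The form $l_v^*[0,1,x]$ is in the support of $w_v$ exactly when $x\in\OO_v$ in the first case, and $\val_v(x)=-1$ in the second. The first case gives $I_v=Z_v(1)=1$. The second gives
\[
 I_v=\int_{F_v^\times}W_v(\sa(s))\,\chi_v^l(s)\int_{\val_v(x)=-1}\chi_v^l(l_v^*x)\,\psi(sx)\,dx\,d^\times s .
\]
The inner integral vanishes unless $s\delta_v$ is a unit. In that case it is $\chi_v^l(s)$ times a fixed Gauss sum of absolute value $q_v^{1/2}$.
\end{proof}

\subsection{Finite places in $\Sigma$}

If $\varepsilon(1/2,\sigma_v)=1$, let $\eta_v$ be the characteristic function of $\OO_v$. Otherwise $r_v\geq1$, and we let $\eta_v$ be an odd character of $(\OO_v/2\id p_v)^\times$, extended by zero to $F_v$. Put
\[
 w_v(\gamma_v[a,b,c])=
 \begin{cases}\eta_v(b)&\text{if $a\in\id p_v^{r_v}$ and $c\in\OO_v$,}\\0&\text{otherwise.}\end{cases}
\]
The group $K_0(\id p_v^{r_v})$ preserves the lattice $\Lambda_v=[\id p_v^{r_v},\OO_v,\OO_v]$. On this lattice an element $k=(k_{ij})$ of the group replaces $b$ by
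\[
 b+2(ak_{11}k_{12}+bk_{12}k_{21}+ck_{21}k_{22})/\det k\equiv b\pmod{2\id p_v^{r_v}} .
\]
Hence $w_v$ is $K_0(\id p_v^{r_v})$-invariant.

\begin{prop}\label{prop:bad}
Let $v\in\Sigma$ be finite. Then $w_v$ is fixed by $\sn(\id d^{-1}\OO_v)$ and $\sn^-(\id c_\gamma\id d\OO_v)$, and it is an eigenvector of $\sm(\OO_v^\times)$. Moreover $I_v=1$ if $r_v=0$, and $I_v=2\,[K_v:K_0(\id p_v^{r_v})]^{-1}$ otherwise.
\end{prop}

\begin{proof}
In the variable $y'=y/\gamma_v$ the quadratic form is $\gamma_v\Delta(y')$. The claims on $\sn$ and $\sm$ follow from \eqref{eqn:weil}. As a function of $y'$, $w_v$ is periodic under $[\id p_v^{r_v},\id e_\gamma\OO_v,\OO_v]$. So its Fourier transform is supported in
\[
 (\gamma_v\delta_v)^{-1}\bigl[\tfrac14\OO_v,\ (2\id e_\gamma)^{-1}\OO_v,\ \tfrac14\id p_v^{-r_v}\bigr].
\]
There $\gamma_v\Delta$ takes values in $(\id c_\gamma\id d^2)^{-1}\OO_v$, which proves the claim on $\sn^-$.

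Let $y'\in\Lambda_v$ have discriminant $1$. By Gauss's lemma it is the product of two linear forms, which are the rows of a matrix $k\in\GL_2(\OO_v)$ of determinant $\pm1$. We have $k_{11}k_{21}\in\id p_v^{r_v}$, and one of the two factors is a unit. After exchanging the rows if necessary, $k\in K_0(\id p_v^{r_v})$ and $y'=\pm y_0\cdot k$.

Thus there is one orbit if $r_v=0$, and then $I_v=Z_v(1)=1$. If $r_v\geq1$ there are two, distinguished by $b$ modulo $2\id p_v$, each of volume $[K_v:K_0(\id p_v^{r_v})]^{-1}$. The Atkin--Lehner element takes $y_0$ to $-y_0$ and multiplies $W_v^\sigma$ by $\varepsilon(1/2,\sigma_v)=\eta_v(-1)$. The integrand therefore equals $1$ on both orbits.
\end{proof}

\subsection{Infinite places}

We take
\[
 w_v(y)=p_v(y)\exp\bigl(-2\pi[F_v:\R](2\abs a^2+\abs b^2+2\abs c^2)\bigr),
\]
where $\abs{\cdot}$ is the usual absolute value and $p_v$ is a polynomial in the real coordinates of $y$. These functions are finite under the maximal compact subgroups of both groups.

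\begin{prop}\label{prop:arch}
There is a monomial $p_v$ with $I_v\neq0$. If $\sigma_v$ is the discrete series of weight $2+2k$, then $p_v=(c-a+ib)^{k+1}$ also gives $I_v\neq0$, and then $w_v$ has weight $\gamma_v(k+3/2)$.
\end{prop}

\begin{proof}
The function $Z_v$ is continuous and bounded. It is not zero, since $W_v^\sigma$ generates $\sigma_v$ and the zeta integral at $1/2$ is a nonzero functional. Hence $w_v\mapsto I_v$ is a nonzero tempered distribution. The first claim follows because the Hermite functions span a dense subspace of the Schwartz space.

In the discrete series case put $\kappa=k+1$ and $k_\vartheta=\smat{\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta}$. The function $W^\sigma_v(\sa(s))$ is $s^\kappa e^{-2\pi s}$ for $s>0$ and vanishes for $s<0$. Therefore
\[
 Z_v(\sn(x)k_\vartheta)=\frac{\Gamma(\kappa)\,e^{2i\kappa\vartheta}}{(2\pi)^\kappa(1-ix)^{\kappa}},\qquad
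 p_v(y_0\cdot\sn(x)k_\vartheta)=e^{-2i\kappa\vartheta}\,i^\kappa(1-ix)^\kappa .
\]
So $I_v$ is a nonzero multiple of the integral of a Gaussian. Finally $\Delta=(c-a)^2+b^2-(a+c)^2$, and $p_v$ is harmonic of degree $\kappa$ on the positive plane. The weight is thus $\gamma_v(\kappa+1-\frac12)$.
\end{proof}

We fix $p_v$ once and for all in terms of $\pi_v$ and $\gamma_v$, taking the second choice whenever it applies.

\subsection{The lifts}

Let $w^l=\otimes_vw_v$ and $\phi^l(y)=\abs{t_l}^{1/2}w^l(t_ly)$. We define
\begin{equation}\label{eqn:fl}
 f_l(g)=\int_{[G]}\varphi(h)\,\chi^l(\det h)\,\vartheta_l(g,h)\,dh,\qquad
 \vartheta_l(g,h)=\sum_{y\in V(F)}\bigl(\omega_l(g)\phi^l\bigr)(y\cdot h).
\end{equation}

\begin{prop}\label{prop:line}
Each $f_l$ is a cusp form of level $\id c_\gamma$, and a pure tensor in $\Theta_l$. The forms $f_l$, for $l$ of type $\gamma$, span a space of dimension at most one.
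\end{prop}

\begin{proof}
Multiplication by $t_{l,v}$ is an isometry from $\Delta/l$ to $\Delta/l_v^*$, so it identifies $\omega_l$ with $\omega_{l_v^*}$ at $v$. The level is then given by Propositions~\ref{prop:good} and~\ref{prop:bad}. By Howe duality, $f_l$ is a multiple of the tensor product of the images of $w_v\otimes W_v^\sigma$ in $\theta_{l,v}$.

For $v\in\Sigma$, neither $\theta_{l,v}$ nor the line spanned by this image depends on $l$. For $v\notin\Sigma$, $\theta_{l,v}$ is a principal series independent of $l$. By the Iwasawa decomposition its vectors fixed by $\sn(\id d^{-1}\OO_v)$ and $\sn^-(\id d\OO_v)$ form a space of dimension at most one. Multiplicity one finishes the proof.
\end{proof}

\section{The main formula}\label{sect:formula}

For $l$ and $D$ of type $\gamma$ put
\[
 P(l,D)=\abs{t_lt_D}^{1/2}\int_{[G]}\varphi(h)\,\chi^l(\det h)
 \sum_{\substack{y\in V(F)\\\Delta(y)=lD}}w^l(t_lt_D\,y\cdot h)\,dh .
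\]
By \eqref{eqn:lambda} and \eqref{eqn:weil} we have $\abs{\lambda(D;f_l)}=\abs{P(l,D)}$. As in the classical argument of \cite{Ko}, we use the symmetry of the genus character and then evaluate on the diagonal.

\begin{lemma}\label{lem:sym}
We have $P(l,D)=\pm P(D,l)$.
\end{lemma}

\begin{proof}
Let $z\in V(F_v)$ have discriminant in $lD(F_v^\times)^2$. The product of two values of $z$ is a norm from $F_v(\sqrt{lD})$. So $\chi_v^{lD}$ is constant on the nonzero values of $z$; call this constant $\epsilon_v(z)$. We have $\epsilon_v(tz\cdot h)=\chi_v^{lD}(t\det h)\epsilon_v(z)$, and $\prod_v\epsilon_v(y)=1$ for $y\in V(F)$.

We claim that $w_v^l(z)=\epsilon_v(z)w_v^D(z)$ whenever $\Delta(z)=l_v^*D_v^*$. For $v\in\Sigma$ the two weight functions coincide and $\chi_v^{lD}=1$. Let $v\notin\Sigma$. Both sides vanish unless $z$ is integral. If $z$ is integral and imprimitive, then $l_v^*$ and $D_v^*$ are both nonunits, and again both sides vanish. If $z$ is primitive it represents a unit $e$, and then $w_v^l(z)=\chi_v^l(e)$ and $w_v^D(z)=\chi_v^D(e)$. This proves the claim.

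Put $t=t_lt_D$. Taking the product over $v$ we get, for every $y$ in the sum,
\[
 \chi^l(\det h)\,w^l(ty\cdot h)=\chi^{lD}(t)\,\chi^D(\det h)\,w^D(ty\cdot h).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:diag}
We have $\abs{P(l,l)}=C_\gamma\,L(1/2,\pi\otimes\chi^l)$, where
\begin{equation}\label{eqn:Cgamma}
 C_\gamma=c_F\,\Nm(\id f_\gamma)^{-1/2}\prod_{v\mid\id N_\gamma}\frac{2}{q_v^{r_v-1}(q_v+1)}\prod_{v\mid\infty}\abs{I_v}
\end{equation}
and $c_F>0$ is the ratio of the measure on $G(\A)$ to the product of the local measures $d^\times s\,dx\,dk$. In particular $C_\gamma\geq N^{-O(1)}$.
\end{lemma}

\begin{proof}
The forms of discriminant $l^2$ make up the $G(F)$-orbit of $ly_0$. Unfolding,
\[
 P(l,l)=c_F\abs{t_l}\int_{T(\A)\backslash G(\A)}w^l(l^*y_0\cdot h)
 \int_{F^\times\backslash\A^\times}\varphi(\sa(s)h)\,\chi^l(s\det h)\,d^\times s\,dh .
\]
By Hecke theory \cite{JL} the inner integral is $L(1/2,\pi\otimes\chi^l)\prod_vZ_v(h_v)$. Hence
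\[
 P(l,l)=c_F\,\Nm(\id f_l)^{-1/2}L(1/2,\pi\otimes\chi^l)\prod_vI_v ,
\]
and we conclude by Propositions~\ref{prop:good}, \ref{prop:bad} and~\ref{prop:arch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The forms $f_l$ and $f_D$ are linearly dependent by Proposition~\ref{prop:line}. Hence $\abs{P(l,D)P(D,l)}=\abs{P(l,l)P(D,D)}$. Now apply Lemmas~\ref{lem:sym} and~\ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (a)]
Take $l$ as in Theorem~\ref{thm:W} (c) and put
\begin{equation}\label{eqn:fgamma}
 f_\gamma=L(1/2,\pi\otimes\chi^l)^{1/2}\,\frac{f_l}{\abs{\lambda(l;f_l)}} .
\end{equation}
The formula follows from Theorem~\ref{thm:B}, and the level from Proposition~\ref{prop:line}. That proposition also shows that another $l$ changes $f_\gamma$ by a constant of absolute value one. At a place where $\pi_v$ is a discrete series, $f_\gamma$ is a vector of extreme weight, by Proposition~\ref{prop:arch} and Theorem~\ref{thm:W} (b). So it is holomorphic there if $\gamma_v=1$, and antiholomorphic if $\gamma_v=-1$. The expression \eqref{eqn:theta} as a theta series is derived in Sect.~\ref{sect:eval}.
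\end{proof}

\section{Estimates uniform in the level}\label{sect:estimates}

For $g\in H$ let $1/\hgt(g)$ be the length of a shortest nonzero vector in the lattice of row vectors $\OO^2g$. By Minkowski's theorem $\hgt(g)\gg1$. Throughout this section $M$ is a positive multiple of $8$.

\begin{lemma}\label{lem:red}
Let $g\in H$.
\begin{enumerate}
\item In time polynomial in $\log(2\Abs g)$ one can find $\beta\in\SL_2(\OO)$, and $\beta_0$ in a fixed finite subset of $\SL_2(F)$, such that $\beta_0\beta g$ has an Iwasawa decomposition $\sn(x)\sm(t)k$ with $\Abs x\ll1$ and $t_v\asymp\hgt(g)$ for all $v\mid\infty$.
\item Every element of $\SL_2(\OO/M\OO)$ has a lift to $\SL_2(\OO)$ of norm $M^{O(1)}$. Hence $\Abs{\beta g}\le M^{O(1)}\hgt(g)$ for some $\beta\in\Gamma(M)$.
\item For $0<\epsilon<1/2$ there is $\beta\in\Gamma(M)$ such that $\beta g=\sn(x)\sm(t)\sn^-(u)$, with $\Abs u\le\epsilon$ and $\Abs{t^{\pm1}}\le(M\Abs g/\epsilon)^{O(1)}$.
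\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lattice reduction \cite{LLL}, applied to a rational approximation of the lattice, gives a nonzero $z\in\OO^2$ with $\Abs{zg}\ll1/\hgt(g)$. Let $\id a$ be the ideal generated by the entries of $z$. Minkowski's theorem for the rank $n$ sublattice $\id a^{-1}zg$ gives
\[
 \Abs{zg}^n\ll\hgt(g)^{-n}\ll\Nm(\id a)^{-1}\prod_{v\mid\infty}\Abs{(zg)_v}^{[F_v:\R]} .
\]
Thus $\Nm(\id a)\ll1$, and $\Abs{(zg)_v}\asymp1/\hgt(g)$ for every $v$. By integer linear algebra, complete $z$ to a matrix $\beta'\in\SL_2(F)$ with bottom row $z$ and top row in $\id a^{-1}$. Multiplying on the left by an element of $\sn(\OO)$ makes $x$ bounded. If $\beta_0$ is a fixed matrix of the same shape for the ideal $\id a$, then $\beta=\beta_0^{-1}\beta'$ is integral.

(b) Over the finite ring $\OO/M\OO$, each matrix of determinant one is a product of four elementary matrices. Lift each of them. The second claim follows from the first and (a).

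(c) Let $E=C\Abs g/\epsilon$ with $C$ large. Choose $(c_0,d_0)\in\OO^2$ with $c_0\neq0$ at distance $O(1)$ from $E\,(0,1)g^{-1}$, and put $Q=M\Nm(c_0\OO)$. The entries of $(Qc_0,Qd_0+1)$ are coprime, and this row is congruent to $(0,1)$ modulo $M$. So it is the bottom row of some $\beta\in\Gamma(M)$. The bottom row of $\beta g$ is $QE\bigl((0,1)+O(\Abs g/E)\bigr)$. Writing it as $(u/t,1/t)$ gives the claim.
\end{proof}

In the next lemma $u$ is a cusp form on $\Mp(\A)$, either genuine or factoring through $\SL_2(\A)$. We assume that its archimedean component is that of $f_\gamma$ or of $\varphi$. Up to scalars there are finitely many such components once $\pi_\infty$ is fixed.

\begin{lemma}\label{lem:cusp}
Assume that $u$ is fixed by $K(M)$.
\begin{enumerate}
\item For every $g$, the function $Z\mapsto u(g\exp Z)$ extends holomorphically to a fixed ball about $0$ in the complexified Lie algebra of $H$, and is $O(\Abs u_\infty)$ there.
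\item For $g\in\widetilde H$ we have $\abs{u(g)}\leq M^{O(1)}\exp(-c\hgt(g)^2/M)\,\Abs u_\infty$.
\item The supremum of $\abs u$ is attained at some $g\in\widetilde H$ with $\Abs g\le M^{O(1)}$, and $\Abs u_\infty\leq M^{O(1)}\Abs u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The archimedean component is finite under the maximal compact subgroup and has an infinitesimal character. Hence $u$ is killed by a fixed left-invariant elliptic operator. The bounded solutions of this equation on a fixed ball about $1$ form a Banach space, and each of them is real analytic. By Baire's theorem they satisfy $\abs{\partial^\alpha u(1)}\le C^{\abs\alpha+1}\alpha!\sup\abs u$ in exponential coordinates, with a single $C$. Apply this to the left translates of $u$.

(b) With the notation of Lemma~\ref{lem:red} (a), consider the function
\[
 x'\longmapsto u\bigl((\beta_0\beta)_\infty^{-1}\sn(x')\sm(t)k\bigr)
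\]
on $F_\infty$. It is periodic under $M_0M\OO$ for a fixed even integer $M_0$, and it has mean zero by cuspidality. Since $\sn(z)\sm(t)=\sm(t)\sn(z/t^2)$, part (a) extends it to a strip of width $c\hgt(g)^2$. Its Fourier coefficient at $\xi\in(M_0M\id d)^{-1}$ is therefore $\ll\Abs u_\infty\exp(-c\hgt(g)^2\Abs\xi)$. Now sum over $\xi\neq0$.

(c) By strong approximation, $\abs u$ may be viewed as a function on $\Gamma(M)\backslash H$. The first claim follows from (b) and Lemma~\ref{lem:red} (b). A ball of radius $M^{-O(1)}$ about such a $g$ injects into $\Gamma(M)\backslash H$, which has Haar volume $M^{O(1)}$. By (a) we have $\abs u\geq\Abs u_\infty/2$ on this ball.
\end{proof}

\section{The auxiliary parameter}\label{sect:aux}

We show that $f_\gamma$ has a Fourier coefficient of type $\gamma$ and of small index which is not too small, and then apply Theorem~\ref{thm:Qiu}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
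We first remove the coefficients of other types. For $v\in\Sigma$ choose a Schwartz--Bruhat function $b_v$ on $F_v$ by prescribing $\widehat b_v(\xi)=\int b_v(x)\psi(\xi x)\,dx$. For finite $v$, $\widehat b_v$ is the characteristic function of $\gamma_v(\OO_v^\times)^2$. For infinite $v$, it is a fixed smooth function with $\widehat b_v(\gamma_v)=1$, supported within distance $1/2$ of $\gamma_v$.

Apply the operators $\int b_v(x)\sn(x)\,dx$ at the finite $v\in\Sigma$ to $f_\gamma$, and call the result $u_1$. Apply those at the infinite places to $u_1$, and call the result $u_2$. The operator at $v$ multiplies $W_\xi(\,\cdot\,;\sm(t))$ by $\widehat b_v(\xi t_v^2)$. In particular $W_D(u_2;\sm(t_D))=W_D(f_\gamma;\sm(t_D))$ for $D$ of type $\gamma$, so $u_2\neq0$.

For finite $v$ the function $b_v$ is supported in $(4\gamma_v\id p_v\id d)^{-1}$. Hence $u_1$ is fixed by $K(M)$ for some $M\le N^{O(1)}$. It is still a pure tensor, and an eigenvector of each $\sm(\OO_v^\times)$. Scale it so that $\Abs{u_1}_2=1$. Then $\Abs{u_2}_2$ depends only on the archimedean data, so $\Abs{u_2}_2\asymp1$. By Lemma~\ref{lem:cusp}, $u_1$ and its first derivatives are bounded by $N^{O(1)}$. The same holds for $u_2$, because the archimedean $b_v$ decay rapidly.

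By Lemma~\ref{lem:red} (a), the part of $\Gamma(M)\backslash H$ where $\hgt>E$ has relative measure $O(1/E)$. For a suitable $E\le N^{O(1)}$ it therefore carries at most half of $\Abs{u_2}_2^2$. So $\abs{u_2(g)}\gg1$ at some point of height at most $E$, and we may take $\Abs g\le N^{O(1)}$. Apply Lemma~\ref{lem:red} (c) with a sufficiently small $\epsilon=N^{-O(1)}$. The bound on the derivatives gives
\[
 \abs{u_2(\sn(x)\sm(t))}\gg1\quad\text{for some $x\in F_\infty$, $t\in F_\infty^\times$ with $\Abs{t^{\pm1}}\le N^{O(1)}$.}
\]

Now
\[
 u_2(\sn(x)\sm(t))=\sum_{\xi\in F^\times}\widehat b_\infty(\xi t^2)\,W_\xi(u_1;\sm(t))\,\psi(\xi x).
\]
A nonzero term has $\xi\in\OO$ of type $\gamma$, with $\id f_\xi\mid\xi\OO$, and $\xi t^2$ in a fixed compact subset of $F_\infty^\times$. There are at most $N^{O(1)}$ such $\xi$, each of norm at most $N^{O(1)}$. So one of them, which we call $l$, satisfies $\abs{W_l(u_1;\sm(t))}\geq N^{-O(1)}$.

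Apply Theorem~\ref{thm:Qiu} to $u=\sm(t)u_1$, with $S=\Sigma\cup\{v:v\mid l\id d\}$. By Bochner's theorem $\mu_v$ is nonnegative, with integral at most $1$. For finite $v$ it is invariant under $(\OO_v^\times)^2$, whence
\[
 \mu_v(l)\le\vol\bigl(l(\OO_v^\times)^2\bigr)^{-1}\ll\abs l_v^{-1}.
\]
For infinite $v$ we have $\mu_v(l)=\abs{t_v}_v^2\,\mu_v^0(lt_v^2)$ with a fixed smooth function $\mu_v^0$ on $F_v^\times$. Since $2^{\#S}\le N^{O(1)}$, it follows that $\prod_{v\in S}\mu_v(l)\le N^{O(1)}$.

The Euler factors at the finite places of $S$ are $\asymp1$, by the bound towards Ramanujan's conjecture in \cite{GJ}. Hence
\[
 L(1/2,\pi\otimes\chi^l)\geq N^{-O(1)}L(1,\pi,\Ad).
\]
Finally $L(1,\pi,\Ad)\geq N^{-O(1)}$, by the polynomial lower bound for the residue of $L(s,\pi\times\pi)$ at $s=1$ in \cite{Br}.
\end{proof}

\section{Evaluating the theta series}\label{sect:eval}

Fix a multiple $M\le N^{O(1)}$ of $8$ with the following two properties, for all $\tau\in\TT$. The right translate by $\sm(\tau)$ of a form of level $\id c_\gamma$ is fixed by $K(M)$, and $\sa(\tau)^{-1}K(M)\sa(\tau)\subseteq K_0(\id N_\gamma)$. On $H$ we put
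\[
 \rho(h)=e^{-\Abs h^2}\Big/\sum_{\beta\in\Gamma(M)}e^{-\Abs{\beta h}^2},
\]
so that $\sum_{\beta\in\Gamma(M)}\rho(\beta h)=1$.

By uniqueness of the invariant measure, the integral of a function $\Psi$ over $[G]$ is the average over $s\in\A^\times/F^\times(\A^\times)^2$ of $\int_{[\SL_2]}\Psi(h\sa(s))\,dh$. The integrand in \eqref{eqn:fl} is invariant under $K_0(\id N_\gamma)$, so it suffices to let $s$ run over $\TT$. Put $\nu=\#\TT\cdot\vol(\Gamma(M)\backslash H)$, which satisfies $1\ll\nu\le N^{O(1)}$. Strong approximation gives
\begin{equation}\label{eqn:unfold}
 \nu f_l(g)=\sum_{s\in\TT}\chi^l(s)\int_H\rho(h)\,\varphi(h\sa(s))\,\vartheta_l(g,h\sa(s))\,dh .
\end{equation}

\begin{lemma}\label{lem:decay}
For $h\in H$ and $s\in\TT$ we have $\abs{\varphi(h\sa(s))}\le N^{O(1)}$ and
\[
 \abs{\rho(h)\,\varphi(h\sa(s))}\le N^{O(1)}\exp\bigl(-\Abs h^2/N^{O(1)}\bigr).
\]
\end{lemma}

\begin{proof}
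Consider the expansion
\begin{equation}\label{eqn:whit}
 \varphi(h\sa(s))=\sum_{0\ne\xi\in(s\id d)^{-1}}W_{\mathbf f}(\sa(\xi s))\,W_\infty(\sa(\xi)h).
\end{equation}
The first factor is polynomially bounded in $\Abs\xi$, and the second is $O\bigl(\exp(-c\Abs\xi/\Abs h^2)\bigr)$. So the sum is at most $(2\Abs h)^{O(1)}$, and the first claim follows from Lemma~\ref{lem:cusp} (c).

Let $m=\min_{\beta\in\Gamma(M)}\Abs{\beta h}$. If $m\le\Abs h/2$ then $\rho(h)\le e^{-3\Abs h^2/4}$. Otherwise $\hgt(h)\geq\Abs h/N^{O(1)}$ by Lemma~\ref{lem:red} (b), and we use Lemma~\ref{lem:cusp} (b) together with $\rho\le1$.
\end{proof}

By the lemma, the following integral converges in the Schwartz--Bruhat space of $V(\A)$:
\[
 \Phi(y)=\sum_{s\in\TT}\chi^l(s)\int_H\rho(h)\,\varphi(h\sa(s))\,\phi^l(y\cdot h\sa(s))\,dh .
\]
Since $G$ commutes with $\omega_l$, equation \eqref{eqn:unfold} becomes
\begin{equation}\label{eqn:theta}
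 \nu f_l(g)=\sum_{y\in V(F)}\bigl(\omega_l(g)\Phi\bigr)(y).
\end{equation}
This is a generalized theta series for $b^2-4ac$. Its finite weight functions are those of Sect.~\ref{sect:weights}, and the form $\varphi$ has been absorbed in the archimedean ones.

\medskip

Call $D$ of type $\gamma$ \emph{reduced} if $D\tau^2\OO=\id f_D$ for some $\tau\in\TT$, and all the conjugates of $D$ have absolute value $\asymp\Nm(\id f_D)^{1/n}$. By Dirichlet's unit theorem we may fix the implied constants so that every square class of type $\gamma$ has a reduced element. From now on $l$ is reduced and satisfies the bounds of Theorem~\ref{thm:C}, and we write $f=\nu f_l$.

We use Iwasawa coordinates $\sn(x)\sm(t)k$ on $H$, and on $\widetilde H$ with an additional sign. They consist of the real coordinates of $x$, the numbers $\log t_v$, and the angles of the $k_v$ (Euler angles at complex places). The matrix entries and the Haar density are entire functions of them. For $R\geq2$ the set $\Abs h\le R$ lies in a box with sides $R^{O(1)}$, on which $\Abs h\le R^{O(1)}$. In this box, a complex displacement of size $R^{-C}$ multiplies $h$ on the right by $\exp Z$ with $\Abs Z\le R^{O(1)-C}$.

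\begin{prop}\label{prop:slow}
We have $\Abs f_\infty\le N^{O(1)}$. For $R\geq N$, $\tau\in\TT$ and $g\in\widetilde H$ with $\Abs g\le R$, the value $f(g\,\sm(\tau))$ can be computed to within $2^{-R}$ in $R^{O(1)}$ bit operations.
\end{prop}

\begin{proof}
We examine the three factors in \eqref{eqn:unfold} for $\Abs h\le E$, where $E\geq R$. We claim that each of them
\begin{itemize}
\item extends holomorphically to the points $h\exp Z$ with $\Abs Z\le E^{-C}$, with absolute value at most $E^{O(1)}$, and
\item can be computed at real points to within $2^{-E}$ in time $E^{O(1)}$.
\end{itemize}

\emph{The factor $\rho$.} We have $\Abs{\beta h\exp Z}^2=\Abs{\beta h}^2(1+O(\Abs Z))$, where the left side is continued as a quadratic form. At most $(EE')^{O(1)}$ matrices $\beta$ have $\Abs{\beta h}\le E'$. So, for a large constant $C_1$, the terms of the denominator with $\Abs{\beta h}>C_1E$ add up in absolute value to less than $e^{-3E^2}$, also after the displacement. Each of the other terms changes by a factor $1+O(E^{2-C})$. The denominator is at least $e^{-E^2}$ at $Z=0$, so it keeps at least half its size. The extension follows. For the evaluation, list the integral matrices of norm $E^{O(1)}$ and keep those in $\Gamma(M)$.

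\emph{The factor $\varphi$.} The extension is given by Lemmas~\ref{lem:cusp} (a) and~\ref{lem:decay}. For the evaluation, sum $E^{O(1)}$ terms of \eqref{eqn:whit}. The numbers $W_{\mathbf f}(\sa(\xi s))$ are read off from the Euler factors and from the characters $\chi^{\gamma_v}$. The function $W_\infty$ is an explicit combination of exponentials, powers, trigonometric polynomials and $K$-Bessel functions \cite[\S\S5--6]{JL}. Its radial arguments lie between $E^{-O(1)}$ and $E^{O(1)}$, where these functions are computable in polynomial time.

\emph{The factor $\vartheta_l$.} Write $g=\sn(x)\sm(t)k$. The element $k$ acts through an explicit finite-dimensional representation on the products of the Gaussian with polynomials of bounded degree. By \eqref{eqn:weil}, $\vartheta_l(g\sm(\tau),h\sa(s))$ is then a sum over a fixed lattice. Each term is the product of a periodic weight of period $N^{O(1)}$, a factor of size $E^{O(1)}$ independent of $h$, and a polynomial times the Gaussian at $t\,t_{l,\infty}\,y\cdot h$. The displacement changes the exponent of the Gaussian by a factor $1+O(\Abs Z)$. Hence the terms are at most $E^{O(1)}\exp(-\Abs y^2/E^{O(1)})$, and both claims follow.

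\smallskip

By the bound on $\vartheta_l$ and Lemma~\ref{lem:decay}, we get $\abs{f(g\sm(\tau))}\le R^{O(1)}$. Lemma~\ref{lem:cusp}~(c) then gives $\Abs f_\infty\le N^{O(1)}$. The same bounds allow us to restrict the integral in \eqref{eqn:unfold} to a box with sides $R^{O(1)}$, with error at most $2^{-2R}$.

Cut this box into $R^{O(1)}$ cells, each much smaller than the radius of holomorphy. On a cell, the integrand differs from its Taylor polynomial of degree $d$ by at most $R^{O(1)}2^{-d}$. The product Gauss--Legendre rule with $d$ nodes in each direction has positive weights and integrates that polynomial exactly. Taking $d=O(R)$, we need $R^{O(1)}$ evaluations of the integrand, each to $O(R)$ bits.
\end{proof}

\section{Computing the Fourier coefficients}\label{sect:coeffs}

Proposition~\ref{prop:slow} is polynomial in $N$ and $\Abs g$. We now make the cost of one evaluation polynomial in their logarithms.

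\begin{prop}\label{prop:fast}
Let $A\geq2+\log N$. After a precomputation of $(NA)^{O(1)}$ bit operations, the value $f(g\,\sm(\tau))$ can be computed to within $2^{-A}$ in $A^{O(1)}$ bit operations. This holds for every $\tau\in\TT$ and every $g=\sn(x)\sm(t)\in\widetilde H$ with $\log\Abs g\ll A$ and $t_v>0$ at the real places.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cusp} (b) there is $R_0\le(NA)^{O(1)}$ such that the value is less than $2^{-A}$ in modulus when $\hgt(g)\geq R_0$. Put $R=M^CR_0$ with $C$ large.

We precompute two tables. The first contains a lift of norm $M^{O(1)}$ for each element of $\SL_2(\OO/M\OO)$. For the second, cut the coordinate box containing $\{\Abs g\le R\}$ into $R^{O(1)}$ equal cells, each much smaller than the radius of holomorphy given by Lemma~\ref{lem:cusp}~(a). Since $\Abs f_\infty\le N^{O(1)}$, on each cell the Chebyshev interpolation polynomial of degree $O(A)$ approximates $g\mapsto f(g\sm(\tau))$ to within $2^{-2A}$. We compute these polynomials by Proposition~\ref{prop:slow} and store them. Each has $A^{O(1)}$ coefficients.

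Given $g$, Lemma~\ref{lem:red} (a) yields $\beta_1\in\SL_2(\OO)$ with $\Abs{\beta_1g}\ll\hgt(g)$, and it determines $\hgt(g)$ up to a bounded factor. If this shows that $\hgt(g)\geq R_0$, we return $0$. Otherwise $\hgt(g)\ll R_0$. Look up the lift $\beta_2$ of $\beta_1$ modulo $M$, and put $\beta=\beta_2^{-1}\beta_1$. Then $\beta\in\Gamma(M)$ and $\Abs{\beta g}\le R$.

The Kubota cocycle is trivial on $(\beta,g)$, and the signs of the lower left entries of $\beta g$ are those for $\beta$. So there is no ambiguity about the sheet of $\widetilde H$ on which $\beta g$ lies. We find the coordinates of a point within $2^{-CA}$ of $\beta g$ and evaluate the stored polynomial there. It remains to multiply by the sign in \eqref{eqn:kubota}. The Jacobi symbol is computable in deterministic polynomial time by \cite{Le}. All the numbers involved have $A^{O(1)}$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (b)]
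Let $A=C_0(B+\log XN)$, with $C_0$ large.

\emph{Step 1: the discriminants.} The reduced $D$ with $\Nm(\id f_D)\le X$ lie among the $O(X)$ points of the lattices $\tau^{-2}\OO$ in a ball of radius $O(X^{1/n})$. We sieve these points by the squares of the prime ideals outside $\Sigma$ of norm at most $X^{1/2}$. These prime ideals are found in time $p(\log p)^{O(1)}$ for each rational prime $p\le X^{1/2}$. We then test the size conditions, and the local conditions at the $O(\log N)$ places of $\Sigma$. Two reduced elements of a square class differ by a factor from a fixed finite set, so repetitions are easily removed. The cost is $(X+N^{O(1)})A^{O(1)}$.

\emph{Step 2: the parameter $l$.} In the same way, list the reduced $l$ in the range of Theorem~\ref{thm:C}. Compute their central values to within $N^{-C}/4$ by the approximate functional equation, and choose $l$ with the largest result. Its central value is at least $N^{-C}/2$. We recompute it to within $2^{-A}$, and carry out the precomputation of Proposition~\ref{prop:fast}. The cost is $(NA)^{O(1)}$.

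\emph{Step 3: one horosphere.} Fix $\tau\in\TT$ and a power of two $Y\le X$. Consider the reduced $D$ belonging to $\tau$ with $Y\le\Nm(\id f_D)<2Y$. In \eqref{eqn:lambda} we may take $t_{\mathbf f}=\tau$ and $t_\infty=Y^{-1/(2n)}s_D$. Here $s_D$ lies in a fixed compact set $\Omega\subseteq F_\infty^\times$, which we take to be a finite union of boxes, positive at the real places.

For $s\in\Omega$ the function
\[
 x\longmapsto f\bigl(\sn(x)\,\sm(Y^{-1/(2n)}s)\,\sm(\tau)\bigr)
\]
lives on the torus $F_\infty/\tau^2\id d^{-1}$. Let $a_\xi(s)$, for $\xi\in\tau^{-2}\OO$, be its Fourier coefficients. Then
\begin{equation}\label{eqn:aD}
 \lambda(D;f)=\Nm(\id f_D)^{1/2}\,a_D(s_D).
\end{equation}
By Lemma~\ref{lem:cusp} (a) the function extends to a strip of width $cY^{-1/n}$. Hence
\[
 a_\xi(s)\ll\Abs f_\infty\exp(-c\Abs\xi Y^{-1/n}).
\]

Let $J$ be a power of two of the size of a large constant times $AY^{1/n}$. We sample the function at the $J^n$ points of order dividing $J$, by Proposition~\ref{prop:fast}, and apply the fast Fourier transform. This gives the sums $\sum_{\eta\in\tau^{-2}\OO}a_{D+J\eta}(s)$. The terms with $\eta\ne0$ contribute $O(2^{-A}\Abs f_\infty)$. So we obtain all the $a_D(s)$ to within $N^{O(1)}2^{-A}$, at a cost of $YA^{O(1)}$.

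\emph{Step 4: interpolation.} By Lemma~\ref{lem:cusp} (a), each $a_D$ extends holomorphically to a fixed complex neighborhood of $\Omega$, and is $O(\Abs f_\infty)$ there. Cut $\Omega$ into a bounded number of small boxes, and take on each a Chebyshev grid of degree $O(A)$. We run Step 3 at these $O(A^n)$ points, which do not depend on $D$. Interpolation then gives each $a_D(s_D)$ to within $(NA)^{O(1)}2^{-A}$, in $A^{O(1)}$ further operations.

\emph{Step 5: normalization.} By \eqref{eqn:aD} we now know all the $\lambda(D;f)$. The same steps give $\lambda(l;f)$, at a cost of $(NA)^{O(1)}$. Its absolute value is at least $N^{-O(1)}$, by Lemma~\ref{lem:diag} and Step 2. Hence \eqref{eqn:fgamma} gives $\lambda(D;f_\gamma)$ to within $(XNA)^{O(1)}2^{-A}$, which is at most $2^{-B}$ when $C_0$ is large.

Summing over $\tau$ and $Y$, the total cost is $(X+N^{O(1)})A^{O(1)}$. If $N\le X$ then $A\ll B+\log X$. If $N>X$ the powers of $\log N$ are absorbed in $N^{O(1)}$. This gives the stated bound.
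\end{proof}

\section{The totally real case}\label{sect:real}

Let $F$ be totally real and let $\pi$ come from a Hilbert newform $g$ of weight $\mathbf{2+2k}$ and trivial central character. After rescaling the variable by $2$, our forms of level $\id c$ are skew-holomorphic forms of level $\id c$, with a character, in the sense of \cite[Sect.~2]{ST}. For a finite idele $\tau$ with $\tau\OO=\id a$, the classical Fourier coefficient is, up to a root of unity,
\[
 c(D,\id a;f)=\Nm(\id a)^{1/2}\,e^{2\pi\sum_{v\mid\infty}\abs{D_v}}\,W_D(f;\sm(\tau)).
\]
As a function of $t_v>0$, the coefficient $W_D(f;\sm(t))$ is a multiple of $t_v^{k_v+3/2}e^{-2\pi\abs{D_v}t_v^2}$. Therefore, when $D\id a^2=\id f_D$,
\[
 \abs{\lambda(D;f)}^2=e^{-4\pi n}\,\frac{\Nm(\id a)}{\abs D^{\mathbf{k+1/2}}}\,\abs{c(D,\id a;f)}^2 .
\]
Absorbing the constant in $f_\gamma$, Theorem~\ref{thm:A} takes the following form.

\begin{thm}
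Let $g$ have any level and let $\varepsilon_{\pi,\gamma}=1$. There is a nonzero skew-holomorphic cusp form $f_\gamma$ of weight $\mathbf{3/2+k}$ and level $\id c_\gamma$ such that
\[
 L(1/2,g\otimes\chi^D)=\frac{\Nm(\id a)}{\abs D^{\mathbf{k+1/2}}}\,\abs{c(D,\id a;f_\gamma)}^2
\]
for every fundamental discriminant $(D,\id a)$ of type $\gamma$. The coefficients with $D$ reduced and $\Nm(D\id a^2)\le X$ can be computed to within $2^{-B}$ in $O\bigl((X+N^C)(B+\log X)^C\bigr)$ bit operations, with constants depending only on $F$ and $\mathbf k$.
\end{thm}

\begin{rmk}\label{rmk:exact}
Proposition~\ref{prop:fast} and Steps 3 and 4 use only the level of $f$, its archimedean type, and the conclusions of Proposition~\ref{prop:slow}. For a fixed form among those of \cite{ST} these conclusions follow by summing the definite theta series. So the coefficients of that form can also be computed in $X(B+\log X)^{O(1)}$ operations. When they are rational integers, as in the examples of \cite{ST}, rounding gives them exactly in time $X(\log X)^{O(1)}$.
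\end{rmk}

\begin{thebibliography}{MRVT}

\bibitem[BM]{BM} E.~M. Baruch and Z.~Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. \textbf{17} (2007), 333--384.

\bibitem[Br]{Br} F.~Brumley, \emph{Effective multiplicity one on $\mathrm{GL}_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. \textbf{128} (2006), 1455--1474.

\bibitem[CQ]{CQ} J.~Chai and Z.~Qi, \emph{On the Waldspurger formula and the metaplectic Ramanujan conjecture over number fields}, J. Funct. Anal. \textbf{277} (2019).

\bibitem[Ch]{Ch} M.~Chambers, \emph{Binary quadratic forms, Shintani lifts, and twisted $L$-values}, arXiv:2610.32470.

\bibitem[GT]{GT} W.~T. Gan and S.~Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 473--493.

\bibitem[GJ]{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

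\bibitem[Gr]{Gr} B.~H. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. \textbf{7} (1987), 115--187.

\bibitem[Gu]{Guo} J.~Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $\mathrm{GL}(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem[HTW]{HTW} W.~B. Hart, G.~Tornar\'ia and M.~Watkins, \emph{Congruent number theta coefficients to $10^{12}$}, ANTS-IX, Lecture Notes in Comput. Sci. \textbf{6197}, Springer, 2010.

\bibitem[He]{He} D.~A. Hejhal, \emph{On eigenfunctions of the Laplacian for Hecke triangle groups}, Emerging applications of number theory, Springer, 1999, 291--315.

\bibitem[Hi]{Hi} G.~A. Hiary, \emph{A fast amortized algorithm for computing quadratic Dirichlet $L$-functions}, arXiv:1608.06614.

\bibitem[HK]{HK} J.~Hoffstein and A.~Kontorovich, \emph{The first non-vanishing quadratic twist of an automorphic $L$-series}, preprint, 2010.

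\bibitem[Ho]{Ho} R.~Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989), 535--552.

\bibitem[IW]{IW} I.~Inam and G.~Wiese, \emph{Fast computation of half-integral weight modular forms}, arXiv:2010.11239.

\bibitem[JL]{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem[Ko]{Ko} W.~Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. \textbf{271} (1985), 237--268.

\bibitem[KZ]{KZ} W.~Kohnen and D.~Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem[Ku]{Ku} T.~Kubota, \emph{On automorphic functions and the reciprocity law in a number field}, Kinokuniya, Tokyo, 1969.

\bibitem[LLL]{LLL} A.~K. Lenstra, H.~W. Lenstra, Jr. and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

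\bibitem[Le]{Le} H.~W. Lenstra, Jr., \emph{Computing Jacobi symbols in algebraic number fields}, Nieuw Arch. Wisk. (4) \textbf{13} (1995), 421--426.

\bibitem[MRVT]{MRVT} Z.~Mao, F.~Rodriguez-Villegas and G.~Tornar\'ia, \emph{Computation of central value of quadratic twists of modular $L$-functions}, arXiv:math/0606762.

\bibitem[Qi]{Qiu} Y.~Qiu, \emph{The Whittaker period formula on metaplectic $\mathrm{SL}_2$}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1308.2353.

\bibitem[RV]{RV} F.~Rodriguez Villegas, \emph{Computing central values of $L$-functions}, arXiv:math/0612667.

\bibitem[Sh]{Sh} T.~Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.

\bibitem[ST]{ST} N.~Sirolli and G.~Tornar\'ia, \emph{Effective construction of Hilbert modular forms of half-integral weight}, arXiv:2107.04483.

\bibitem[Vi]{Vi} P.~Vishe, \emph{Rapid computation of $L$-functions for modular forms}, arXiv:1108.4887.

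\bibitem[W1]{W1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. \textbf{59} (1980), 1--132.

\bibitem[W2]{W2} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. \textbf{60} (1981), 375--484.

\bibitem[W3]{W3} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. \textbf{3} (1991), 219--307.

\end{thebibliography}

\end{document}
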